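# Irreducibly coupled isochronous nonstandard Hamiltonian systems in N dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge2$ and every list of $N$ positive frequencies we construct a *PT* symmetric cubic Liénard system with a nonsingular nonstandard Lagrangian. Throughout the domain of the Lagrangian, its motions have the prescribed frequencies. The two-dimensional systems of Durga Devi, Gladwin Pradeep, Chandrasekar and Lakshmanan are pairs of independent scalar equations written in other coordinates. The present system cannot be decoupled by any point transformation, even one that changes the time. We obtain its Hamiltonian, its general solution and its exact quantum spectrum, and we prove that it is the only such system in a class of square-root Lagrangians.

## 1. Introduction

Nonlinear oscillators whose frequencies do not depend on the amplitude are exceptional [1]. Some of them contain terms that look dissipative and nevertheless come from a time-independent Lagrangian, which is then not a difference of kinetic and potential energies. The prototype is the modified Emden equation (MEE)

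$$\ddot x+3kx\dot x+k^2x^3+\omega^2x=0. \tag{1}$$

Its oscillations all have period $2\pi/\omega$, and it has a Lagrangian of reciprocal type [2] that can be quantized exactly [3]. Bagchi, Ghose Choudhury and Guha [4] studied a second Lagrangian. For $k=2$ and $\omega=2\omega_0$ it gives

$$L=-c\sqrt{\dot x+x^2+\omega_0^2},\qquad H=-p(x^2+\omega_0^2)-\frac{c^2}{4p},\qquad p<0, \tag{2}$$

and they showed that its quantization leads to the isotonic oscillator.

Durga Devi, Gladwin Pradeep, Chandrasekar and Lakshmanan [5] carried the reciprocal Lagrangian to two dimensions by taking

$$L=\sum_{i=1}^2(f_i\dot x+g_i\dot y+h_i)^{-r_i}. \tag{3}$$

To obtain mixed Liénard-type equations, that is, equations at most quadratic in the velocities, they imposed $f_{iy}=g_{ix}$ and $f_ih_{iy}=g_ih_{ix}$. They found isochronous members of this class and proposed higher dimensions and quantization as further problems.

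These conditions say that, locally, $f_i\,dx+g_i\,dy=du_i$ and $h_i=Q_i(u_i)$. Nonsingularity makes $u_1,u_2$ coordinates, and (3) becomes $\sum_i(\dot u_i+Q_i(u_i))^{-r_i}$. Thus every system in the class is a pair of independent scalar equations, as [5] observes for its main example.

Other extensions also lack one of the desired properties. The two-dimensional Riccati systems of [6] are uncoupled. Isochronous Hamiltonians in $N$ dimensions can be obtained from linear oscillators by changes of coordinates [7, 8], but these are quadratic in the momenta. The coupled MEEs of [9, 10] have amplitude independent frequencies, but those papers give no Lagrangian for them, and [9] leaves its construction open.

In this paper we put $N=n+1\ge2$ and study

$$
\begin{aligned}
&\ddot x+6x\dot x+4x^3+4\omega_0^2x+4\sum_{a=1}^n\kappa_ay_a(\dot y_a+xy_a)=0,\\
&\ddot y_a+2x\dot y_a+(\dot x+x^2+\omega_a^2)y_a=0,\qquad a=1,\dots,n,
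\end{aligned}\tag{4}
$$

where $\omega_0,\dots,\omega_n>0$ and $\kappa_a=\omega_a^2-\omega_0^2$. This system reduces to the MEE on $y=0$. It is *PT* symmetric, that is, invariant under $(t,x,y)\to(-t,-x,-y)$. We show that it has a nonstandard Lagrangian, is isochronous and can be quantized exactly, and that its coupling cannot be removed when all $\kappa_a\ne0$.

We call a system *isochronous* if its flow near the equilibrium is $C^1$ conjugate to that of uncoupled linear oscillators with nonzero frequencies. As in [5], this includes quasiperiodic motion. For commensurate frequencies all nearby motions have a common period.

Section 2 introduces a class of Lagrangians whose equations are of mixed Liénard type. Section 3 singles out (4) and solves it. Section 4 proves that the coupling is irreducible and that the system is unique in its class. Section 5 treats quantization and section 6 contains our conclusions. A normal form needed for uniqueness is derived in the appendix.

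## 2. N-dimensional coupled mixed Liénard-type equations

We extend (2) by placing all the new velocities under the same square root:

$$L=-\sqrt{U(y)\,w},\qquad w=\dot x+A(x,y)-\dot y^Th(y)\dot y . \tag{5}$$

Here $U>0$, the matrix $h$ is symmetric and positive definite, and $A$ is arbitrary. We write $S=h^{-1}$ and work where $w>0$. The velocity Hessian, evaluated on a vector $(u_0,u)$, is

$$\sqrt U\left[\frac{(u_0-2\dot y^Thu)^2}{4w^{3/2}}+\frac{u^Thu}{w^{1/2}}\right].$$

It is positive definite, so $L$ is nonsingular.

Let $p$ and $\eta$ be the momenta conjugate to $x$ and $y$, and put $s=-p$. Then

$$s=\tfrac12\sqrt{U/w},\qquad \eta=2s\,h\dot y . \tag{6}$$

These relations map $w>0$ diffeomorphically onto $s>0$. The Hamiltonian is therefore single valued:

$$H=sA+\frac{K}{4s},\qquad K=\eta^TS\eta+U. \tag{7}$$

Hamilton's equations give

$$\dot s=sA_x,\qquad \dot x+A=\frac K{4s^2},\qquad \dot K=-4s^2A_y\cdot\dot y .$$

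Differentiating the second relation and using the other two, we find

$$\ddot x+3A_x\dot x+2A_y\cdot\dot y+2AA_x=0. \tag{8}$$

The Euler–Lagrange equation for $y$ states that the $h$-covariant derivative of $2s\dot y$ equals $-sSA_y-SU_y/4s$. Since $4s^2=U/w$, it reads

$$\ddot y+\Gamma(\dot y,\dot y)+A_x\dot y+\tfrac12SA_y+\frac{SU_y}{2U}\left(\dot x+A-\dot y^Th\dot y\right)=0, \tag{9}$$

where $\Gamma$ denotes the Christoffel symbols of $h$. Equations (8) and (9) are of mixed Liénard type for every choice of $A$, $U$ and $h$.

The quadratic terms can be cancelled altogether. For real $\gamma$ and $c>0$ choose

$$S=I-\gamma yy^T,\qquad U=\frac{c^2}{f^2},\qquad f=\sqrt{1-\gamma|y|^2}. \tag{10}$$

Then $h=I+\gamma yy^T/f^2$ and $Sy=f^2y$. For $\gamma\neq0$ we have $h_{ab}=\delta_{ab}+f_af_b/\gamma$ and $f_{ab}=-\gamma h_{ab}/f$, with subscripts on $f$ denoting derivatives. Hence, for every $\gamma$,

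$$\Gamma(\dot y,\dot y)=\gamma(\dot y^Th\dot y)\,y,\qquad \frac{SU_y}{2U}=\gamma y .$$

Equation (9) therefore becomes linear in the velocities:

$$\ddot y+A_x\dot y+\gamma(\dot x+A)y+\tfrac12SA_y=0. \tag{11}$$

## 3. Reduction to a cubic subclass with amplitude independent frequencies

We now take

$$A=\omega_0^2+x^2+\sum_a\kappa_ay_a^2 ,\tag{12}$$

with the $\kappa_a$ free for the moment. Equation (8) is then the first equation of (4), and (11) becomes

$$\ddot y_a+2x\dot y_a+\left[\gamma(\dot x+x^2)+\omega_a^2\right]y_a=0,\qquad \omega_a^2=\gamma\omega_0^2+\kappa_a . \tag{13}$$

Let us see what isochronicity demands of $\gamma$. Rescale $t$ and $x$ so that $\omega_0=1$. The plane $y=\dot y=0$ contains the $\pi$-periodic solutions

$$x=\frac{\dot R}{2R},\qquad R=1+\varepsilon\cos2t,$$

along which $\dot x+x^2+1=(1-\varepsilon^2)/R^2$. The variational equations along these solutions split into one block for $x$ and one for each $y_a$. With $Y=\sqrt R\,y_a$, $\omega=\omega_a$ and $\delta=\gamma-1$, the $a$-th block is

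$$\ddot Y+\omega^2Y=\delta\left[2\varepsilon\cos2t-\varepsilon^2\left(\tfrac12+\tfrac32\cos4t\right)+O(\varepsilon^3)\right]Y. \tag{14}$$

Suppose the system is isochronous. For small $\varepsilon$ the monodromy over time $\pi$ is then similar to that of the linear oscillators. By continuity, the monodromy of (14) is diagonalizable with eigenvalues $e^{\pm i\pi\omega}$. Either these eigenvalues are distinct or the monodromy is $\pm I$. In both cases (14) has a solution, analytic in $\varepsilon$, of the form

$$Y=\sum_jc_j(\varepsilon)e^{i(\omega+2j)t},\qquad c_0(0)=1,\quad c_j(0)=0\ \ (j\ne0).$$

At order $\varepsilon$, the modes $j=\pm1$ give $\mp4(\omega\pm1)c_{\pm1}'(0)=\delta$. If $\omega=1$ this forces $\delta=0$. Otherwise the mode $j=0$ at order $\varepsilon^2$ gives

$$0=\delta\left[c_1'(0)+c_{-1}'(0)\right]-\frac\delta2=\frac{\delta(\delta+1-\omega^2)}{2(\omega^2-1)} .$$

Since $\omega^2-1-\delta=\kappa_a$, we have proved the following.

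**Proposition 1.** *If the system (8), (12), (13) is isochronous, then $(\gamma-1)\kappa_a=0$ for every $a$.*

When all $\kappa_a$ vanish, $x$ obeys the MEE by itself. We therefore set $\gamma=1$, which gives (4). Its Lagrangian and Hamiltonian are

$$L=-\frac{c}{\sqrt{1-|y|^2}}\left[\dot x+x^2+\omega_0^2+\sum_a\kappa_ay_a^2-|\dot y|^2-\frac{(y\cdot\dot y)^2}{1-|y|^2}\right]^{1/2}, \tag{15}$$

$$H=s\Big(x^2+\omega_0^2+\sum_a\kappa_ay_a^2\Big)+\frac1{4s}\left(|\eta|^2-(y\cdot\eta)^2+\frac{c^2}{1-|y|^2}\right). \tag{16}$$

We denote by $\mathcal D=\{|y|<1,\ w>0\}$ the domain of (15). It is an open set containing the equilibrium.

### 3.1. Canonical transformation

For $\gamma=1$, $h$ is the metric of the unit hemisphere. This suggests reading $r=\sqrt{2s}$ as a radius and $rx$ as its momentum. Define

$$q=rf,\qquad Y=ry,\qquad \xi=f\Big(rx-\frac{y\cdot\eta}r\Big),\qquad P=rxy+\frac{S\eta}r . \tag{17}$$

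This is a diffeomorphism from $\{s>0,\ |y|<1\}$ onto $\{q>0\}$. It is canonical, because

$$\xi\,dq+P\cdot dY=x\,ds+\eta\cdot dy=p\,dx+\eta\cdot dy+d(xs).$$

Using

$$\xi^2+|P|^2=r^2x^2+\frac{\eta^TS\eta}{r^2},\qquad r^2\Big(\omega_0^2+\sum_a\kappa_ay_a^2\Big)=\omega_0^2q^2+\sum_a\omega_a^2Y_a^2,$$

we obtain

$$H=H_0+\frac12\sum_a(P_a^2+\omega_a^2Y_a^2),\qquad H_0=\frac12\Big(\xi^2+\omega_0^2q^2+\frac{c^2}{q^2}\Big). \tag{18}$$

The configuration variable $x=\dot r/r$ is thus a velocity of the system (18). Scale-invariant variables of a similar kind are familiar from McGehee's work on collisions [11].

The part $H_0$ is the isotonic, or Ermakov–Pinney, oscillator [12]. To linearize it, put $\zeta=H_0-\omega_0^2q^2+i\omega_0q\xi$. A direct computation gives

$$\dot\zeta=2i\omega_0\zeta,\qquad |\zeta|^2=H_0^2-\omega_0^2c^2 .$$

The map $(q,\xi)\mapsto\zeta$ is an analytic diffeomorphism of the half plane onto $\mathbb C$, since one recovers $H_0$, $q$ and $\xi$ from $\zeta$ in turn. The same holds for the map to $(Y_0,P_0)$ defined by

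$$P_0+2i\omega_0Y_0=\zeta\sqrt{\frac2{H_0+\omega_0c}} . \tag{19}$$

In these variables $H_0=\omega_0c+\frac12(P_0^2+4\omega_0^2Y_0^2)$, while $\dot Y_0=P_0$ and $\dot P_0=-4\omega_0^2Y_0$. So the two area forms have the same contraction with the flow. They therefore agree away from the equilibrium, and by continuity everywhere. Thus (19) is canonical.

Finally, (4) has no standard Lagrangian. Write it as

$$\ddot X+F(X)\dot X+G(X)=0,\qquad X=(x,y). \tag{20}$$

The determinant $m$ of the velocity Hessian of any nonsingular Lagrangian is a Jacobi multiplier. Hence

$$\frac{d}{dt}\log|m|=\operatorname{tr}F=(2N+4)x .$$

For a Lagrangian at most quadratic in the velocities, $m=m(t,X)$. The terms linear in $\dot X$ then force $m=m(t)$, which contradicts this equation.

We collect these results.

**Theorem 1.** *System (4) is the Euler–Lagrange system of (15), whose velocity Hessian is positive definite on $\mathcal D$. It has no nonsingular Lagrangian at most quadratic in the velocities, even a time-dependent one. The maps (6), (17) and (19) form an analytic diffeomorphism of $\mathcal D$ onto $\mathbb R^{2N}$. It carries (16) canonically to $\omega_0c$ plus uncoupled harmonic oscillators of frequencies $2\omega_0,\omega_1,\dots,\omega_n$. In particular, the flow on $\mathcal D$ is complete and isochronous.*

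Any list of $N$ positive frequencies can be realized with all $\kappa_a>0$: take $2\omega_0$ to be the smallest of them.

### 3.2. Nonlocal transformation

System (4) can also be solved directly, in the manner of the nonlocal transformations of [9, 10]. Put

$$R=e^{2\int x\,dt},\qquad Y_a=\sqrt R\,y_a .$$

The equations for $y_a$ become $\ddot Y_a+\omega_a^2Y_a=0$. Since $\dddot R=2R(\ddot x+6x\dot x+4x^3)$, the equation for $x$ becomes

$$\dddot R+4\omega_0^2\dot R=-4\sum_a\kappa_a\frac{d}{dt}Y_a^2 .$$

A particular solution is $\sum_aY_a^2$. The general solution of (4) is therefore

$$
\begin{gathered}
x=\frac{\dot R}{2R},\qquad y_a=\frac{C_a\sin(\omega_at+\delta_a)}{\sqrt R},\\
R=C+C_0\cos(2\omega_0t+\delta_0)+\sum_aC_a^2\sin^2(\omega_at+\delta_a),
\end{gathered}\tag{21}
$$

on any interval where $R>0$. One constant can be removed by scaling, which leaves $2N$. Comparing with $R=q^2+|Y|^2$ shows that the solutions in $\mathcal D$ are those with $C>|C_0|$.

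## 4. A system of irreducibly coupled Liénard-type equations

Any isochronous system separates under a transformation that mixes positions and velocities. What distinguishes (4) from the systems of [5] is its behaviour under point transformations.

### 4.1. Absence of subsystems

Let $1\le k\le N-1$. A *subsystem* is a local submersion $\varphi=(T,Z^1,\dots,Z^k)$ of $(t,X)$-space with the following property. For all solutions with initial data in some open set, $dT/dt\ne0$ and $Z(T)$ satisfies a fixed system $Z''=\mathcal F(T,Z,Z')$. The subsystem is *time preserving* if $T=t$. The system *decouples* if it has subsystems $(T,Z)$ and $(T,\tilde Z)$ for which $(T,Z,\tilde Z)$ are local coordinates.

Our tool is the Jacobi endomorphism of (20),

$$\Phi=\partial_X(F\dot X+G)-\tfrac12\dot F-\tfrac14F^2 .$$

Its role in time-preserving decoupling is known [13, 14]. We include a short proof of the property we need, allowing changes of time.

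Fix a point $(t,X)$ and let $D=\ker d\varphi$ there. For a velocity $v$ put

$$D_v=\{u-\theta v:(\theta,u)\in D\}.$$

We claim that, for $v$ in a nonempty open set,

$$\Phi(X,v)D_v\subset D_v . \tag{22}$$

Along a solution, let $J$ solve the variational equation. The corresponding variation of $Z$ at fixed $T$ is

$$\Lambda J=dZ(0,J)-Z'\,dT(0,J),$$

and $\ker\Lambda=D_{\dot X}$. In a frame $E(t)$ with $\dot E=-\frac12FE$, the variational equation is $\ddot J=-\Phi J$. Since $\varphi$ is a subsystem, there are matrices $M_1(t),M_2(t)$ such that

$$(\Lambda J)^{\cdot\cdot}+M_1(\Lambda J)^{\cdot}+M_2\Lambda J=0$$

for every such $J$. The coefficients of $\dot J$ and $J$ give

$$2\dot\Lambda=-M_1\Lambda,\qquad \Lambda\Phi=\ddot\Lambda+M_1\dot\Lambda+M_2\Lambda .$$

Hence $\Lambda\Phi$ is a matrix times $\Lambda$, which proves (22).

For (4), write $\kappa y$ for the vector $(\kappa_ay_a)$. We have

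$$F=\begin{pmatrix}6x&4(\kappa y)^T\\ y&2xI\end{pmatrix},\qquad
\Phi=\begin{pmatrix}3\dot x+3A+\omega_0^2&2(\kappa\dot y)^T\\ \frac32\dot y&M\end{pmatrix}, \tag{23}$$

where $M=\operatorname{diag}(\omega_a^2)-y(\kappa y)^T$. Assume that all $\kappa_a\ne0$. Let $e_0$ be the unit vector along $x$, and let $E_{ij}$ denote the matrix units. There are two cases.

*Case 1: $dt$ vanishes on $D$.* Then $D_v=D$ is a proper nonzero subspace of $\mathbb R^N$, independent of $v$. By (22) it is invariant under the coefficients of the velocities in $\Phi$. These are $3E_{00}$ and $2\kappa_aE_{0a}+\frac32E_{a0}$. Their products with $E_{00}$ give every $E_{0a}$ and $E_{a0}$, so they generate the full matrix algebra. This case is impossible.

*Case 2: $D$ contains a vector $(1,u_*)$.* Put $D_0=D\cap\ker dt$, so that $D_v=D_0+\mathbb R(v-u_*)$. Square brackets will denote classes in $\mathbb R^N/D_0$, which has dimension $k+1\ge2$. By (22),

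$$[\Phi u]\wedge[v-u_*]=0\qquad\text{for } u=v-u_*\text{ and for } u\in D_0 . \tag{24}$$

These identities are polynomial in $v$, so they hold for all $v$. For $u=v-u_*$, the part cubic in $v$ is

$$\Big(\tfrac32v_0^2+2\sum_a\kappa_av_a^2\Big)[e_0]\wedge[v]=0 .$$

Therefore $e_0\in D_0$.

Next, $u=e_0$ in (24) gives $[v]\wedge[u_*]=0$ for all $v$, so $u_*\in D_0$. A vector $u\in D_0$ with zero $x$-component gives $[Mu]=0$, so $M$ acts on the quotient. Finally, $u=v-u_*$ gives $M[v]\wedge[v]=0$ for all $v$. Thus $M$ is scalar on a quotient of dimension at least two, and it has a multiple eigenvalue.

On the other hand,

$$\det(\lambda-M)=\prod_a(\lambda-\omega_a^2)\left[1+\sum_a\frac{\kappa_ay_a^2}{\lambda-\omega_a^2}\right].$$

Suppose no three of $\omega_1,\dots,\omega_n$ coincide, and take $y$ small with all components nonzero. A double root at $y=0$ then splits into one root that stays fixed and one that moves, so all the roots are simple. The discriminant is therefore a nonzero polynomial in $y$. Case 2 is impossible on a dense set of points.

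**Theorem 2.** *Suppose that $\omega_a\neq\omega_0$ for $a=1,\dots,n$. Then, on every open set:*

1. *System (4) has no time-preserving subsystem.*
2. *It does not decouple under any point transformation. In particular it is not point equivalent to free motion or to uncoupled oscillators.*
3. *If no three of $\omega_1,\dots,\omega_n$ coincide, it has no subsystem at all.*

*Proof.* A time-preserving subsystem falls under case 1. For a decoupling, both kernels would contain $(0,e_0)$ by case 2, whereas their intersection is zero. The last statement follows by applying both cases at a generic point. ∎

The conditions on the frequencies are necessary for statements 1 and 3. If $\kappa_a=0$, deleting the equation for $y_a$ leaves a time-preserving subsystem. If $\omega_1=\omega_2=\omega_3$, the functions $T=y_2/y_1$ and $Z=y_3/y_1$ satisfy $Z''=0$.

### 4.2. Uniqueness

The choices made in sections 2 and 3 are forced within a larger class. Consider a system (20) with $N\ge2$, $F$ linear in $X$ and $G(0)=0$. Assume that near $X=\dot X=0$:

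- **(a)** It is the Euler–Lagrange system of $L=-\sqrt{Q(X,\dot X)}$, where $Q>0$ is smooth and is a polynomial of degree at most two in $\dot X$.
- **(b)** The velocity Hessian of $L$ is positive definite.
- **(c)** $L$ is invariant under *PT* and under the reflection $y\to-y$.

In the appendix we show that there are only two possibilities. Either $x$ obeys a closed scalar equation, or a linear change of variables gives (8) and (11) with $S=I-\gamma yy^T$ and

$$A=A_0+A_1x^2+\sum_a\kappa_ay_a^2,\qquad A_0>0 . \tag{25}$$

Suppose the system is isochronous and has no time-preserving subsystem. The first possibility is then excluded. The linearized equation $\ddot x+4A_0A_1x=0$ gives $A_1>0$. The substitutions $x\to x/A_1$ and $y\to y/\sqrt{A_1}$ preserve the form of (8) and (11) and bring $A$ to the form (12). No $\kappa_a$ can vanish, since otherwise there would be a subsystem. Proposition 1 now gives $\gamma=1$.

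**Theorem 3.** *Let (20), with $F$ linear in $X$ and $G(0)=0$, satisfy (a)–(c). It is isochronous and has no time-preserving subsystem if and only if a linear change of $X$ brings it to the form (4) with all $\kappa_a\ne0$.*

The "if" part follows from Theorems 1 and 2.

### 4.3. Two coupled oscillators: a special case

For $N=2$ and $\omega_1=2\omega_0=\omega$, system (4) is

$$
\begin{aligned}
&\ddot x+6x\dot x+4x^3+\omega^2x+3\omega^2y(\dot y+xy)=0,\\
&\ddot y+2x\dot y+(\dot x+x^2+\omega^2)y=0,
\end{aligned}\tag{26}
$$

with Hamiltonian

$$H=-p\left[x^2+\frac{\omega^2}4(1+3y^2)\right]-\frac1{4p}\left[(1-y^2)\eta^2+\frac{c^2}{1-y^2}\right].$$

Every motion in $\mathcal D$ has period $2\pi/\omega$. By Theorem 2, no point transformation extracts a closed scalar second order equation from (26). So even in two dimensions the system lies outside the class of [5].

## 5. Quantization

As in the scalar case [3, 4], we use the momentum representation for $x$. We keep the position representation for $y$. The Hilbert space is

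$$L^2\Big(\{s>0,\ |y|<1\},\ \frac{ds\,dy}{\sqrt{1-|y|^2}}\Big),$$

and $\hat x=-i\hbar\partial_s$ on smooth compactly supported functions. For the term $sx^2$ we choose the von Roos ordering [15] with parameter $\alpha=(N-2)/4$:

$$\hat H=s^{-\alpha}\hat x\,s^{1+2\alpha}\hat x\,s^{-\alpha}+s\Big(\omega_0^2+\sum_a\kappa_ay_a^2\Big)+\frac1{4s}\Big(-\hbar^2\Delta_h+\frac{c^2}{1-|y|^2}\Big). \tag{27}$$

Here $\Delta_h=\sum_{a,b}(\delta_{ab}-y_ay_b)\partial_a\partial_b-n\,y\cdot\partial_y$ is the Laplacian of the hemisphere. For $N=2$ the first term is simply $\hat xs\hat x$.

Put $\psi=s^\alpha\Psi(q,Y)$, with $q$ and $Y$ as in (17). Since $ds=r\,dr$ and $4\alpha+1=N-1$, this is a constant multiple of a unitary map onto $L^2(\{q>0\},dq\,dY)$. It preserves smooth compactly supported functions. The first term of (27) becomes

$$-\hbar^2s^{-2\alpha}\partial_s\,s^{1+2\alpha}\partial_s=-\frac{\hbar^2}2\,r^{1-N}\partial_r\,r^{N-1}\partial_r .$$

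Together with $-\hbar^2\Delta_h/2r^2$, it gives the Euclidean Laplacian in polar coordinates. Hence $\hat H$ becomes

$$\Big(-\frac{\hbar^2}2\partial_q^2+\frac{\omega_0^2q^2}2+\frac{c^2}{2q^2}\Big)+\sum_a\Big(-\frac{\hbar^2}2\partial_{Y_a}^2+\frac{\omega_a^2Y_a^2}2\Big).$$

The Friedrichs extension of each summand has the standard complete set of Laguerre or Hermite eigenfunctions. The first summand is essentially self-adjoint when $c^2\ge3\hbar^2/4$ [16, Theorem X.10], and the others always are. Taking tensor products gives the following.

**Theorem 4.** *Let $\beta=\sqrt{1/4+c^2/\hbar^2}$. The Friedrichs extension of (27) has purely discrete spectrum*

$$E_{m_0,\dots,m_n}=\hbar\omega_0(2m_0+1+\beta)+\sum_a\hbar\omega_a\big(m_a+\tfrac12\big),\qquad m_j=0,1,2,\dots$$

*A complete orthogonal set of eigenfunctions is*

$$\psi=s^\alpha q^{\beta+1/2}e^{-\omega_0q^2/2\hbar}L^{(\beta)}_{m_0}\!\Big(\frac{\omega_0q^2}\hbar\Big)\prod_ae^{-\omega_aY_a^2/2\hbar}H_{m_a}\!\Big(\sqrt{\frac{\omega_a}\hbar}\,Y_a\Big),$$

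*where $q^2=2s(1-|y|^2)$ and $Y=\sqrt{2s}\,y$. For $c^2\ge3\hbar^2/4$ this is the only self-adjoint extension.*

The level spacings are $\hbar$ times the classical frequencies.

## 6. Conclusion

We have obtained isochronous Liénard systems with a nonstandard Lagrangian in every dimension and with arbitrary frequencies. Their equations are cubic polynomials, their Hamiltonian is single valued, and their flow is complete on the domain of the Lagrangian. Unlike the systems of [5], they cannot be decoupled by point transformations. They are exactly solvable classically and, for the ordering (27), quantum mechanically.

Theorem 3 characterizes them among square-root Lagrangians with two discrete symmetries and linear $F$. We have not determined whether further irreducible examples appear when these assumptions are dropped.

## Appendix

We derive the normal form used in section 4.2. The method is the linear metrisability equation of projective geometry [17], which has been applied to scalar oscillators in [18, 19].

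**The linear equations.** Write $Q=g_{\mu\nu}\dot X^\mu\dot X^\nu$, where Greek indices run over $t$ and the spatial indices $i,j,k$, and $\dot X^t=1$. By (b), $g$ has signature $(+,-,\dots,-)$. The solutions of (20) are its timelike geodesics. They are also geodesics of the symmetric connection whose only nonzero symbols are

$$\bar\Gamma^i_{tj}=\phi^i_j:=\tfrac12F^i_j,\qquad \bar\Gamma^i_{tt}=G^i .$$

The Levi-Civita connection therefore has the form $\bar\Gamma^\mu_{\nu\lambda}+\delta^\mu_\nu\Upsilon_\lambda+\delta^\mu_\lambda\Upsilon_\nu$. Taking the trace gives

$$\partial_\lambda\log\sqrt{|\det g|}=\bar\Gamma^\rho_{\rho\lambda}+(N+2)\Upsilon_\lambda .$$

It follows that $\sigma=|\det g|^{1/(N+2)}g^{-1}$ satisfies

$$\bar\nabla_\lambda\sigma^{\mu\nu}-\frac2{N+2}\bar\Gamma^\rho_{\rho\lambda}\sigma^{\mu\nu}=\delta^\mu_\lambda m^\nu+\delta^\nu_\lambda m^\mu$$

for some $m^\mu$, where $\bar\nabla$ acts on $\sigma$ as on a tensor. Put $B^i=\sigma^{ti}$ and $\tau=\operatorname{tr}F/(N+2)$. The components show that $\sigma^{tt}$ is constant, that $m^t=-\tau\sigma^{tt}/2$, and that

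$$\partial_kB^i+\sigma^{tt}\phi^i_k=m^t\delta^i_k, \tag{A1}$$

$$\sigma^{tt}G^i+\phi^i_jB^j-\tau B^i=m^i, \tag{A2}$$

$$\partial_k\sigma^{ij}+\phi^i_kB^j+\phi^j_kB^i=\delta^i_km^j+\delta^j_km^i, \tag{A3}$$

$$G^iB^j+G^jB^i+\phi^i_k\sigma^{kj}+\phi^j_k\sigma^{ki}=\tau\sigma^{ij}. \tag{A4}$$

By (c), every component of $\sigma$ is even in $X$. The components $B^a$ and $\sigma^{xa}$ are odd in $y$, and the others are even in $y$. Since $F$ is linear and respects the reflection, $\tau$ is a multiple of $x$ and $\phi^a_x$ is linear in $y$ alone.

We use one elementary fact. Suppose that in dimension $d\ge2$

$$\partial_k\Sigma^{ij}=\delta^i_kV^j+\delta^j_kV^i. \tag{A5}$$

Equating mixed derivatives and contracting gives $d\,\partial_lV^j=\delta^j_l\operatorname{div}V$. Hence $V=V_0+\lambda X$ with $V_0$ and $\lambda$ constant.

**The case $\sigma^{tt}\ne0$.** The equations are linear, so we scale to $\sigma^{tt}=1$. By (A1) and (A3), $\sigma^{ij}-B^iB^j$ satisfies (A5) with $V^i=m^i+\tau B^i/2$. So $V^x$ depends only on $x$.

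The hypersurfaces $t=\text{const}$ are nondegenerate. They are totally geodesic, with straight lines as geodesics, because $\bar\Gamma^\mu_{jk}=0$. For a $t$-independent metric, their second fundamental form is proportional to the Lie derivative of the induced metric along the shift vector $B$. Thus $B$ is a Killing field of that metric, and its flow maps lines to lines. It is therefore a projective vector field,

$$B=B_0+B_1X+(\ell\cdot X)X .$$

The component $B^x$ is affine and even in $y$, so it depends only on $x$. By (A1) and (A2), the $x$-component of (20) is

$$\ddot x-(2\partial_xB^x+\tau)\dot x+V^x+B^x\partial_xB^x+\tau B^x=0 .$$

This is a closed scalar equation.

**The case $\sigma^{tt}=0$.** By (A1), $B$ is constant. It is nonzero because $\sigma$ is nondegenerate, and $B^a=0$ by parity. After a positive scaling of $\sigma$, and $x\to-x$ if necessary, we have $B=e_0$. Equation (A2) gives

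$$m^a=\phi^a_x,\qquad m^x=\phi^x_x-\tau .$$

Equation (A3) with $(i,j,k)=(x,a,x)$ gives $\partial_x\sigma^{xa}=0$. Since $\sigma^{xa}$ is odd in $x$ by the two parities, it vanishes.

Write $\sigma^{xx}=-2A$ and $\sigma^{ab}=-\frac12S^{ab}$. The signature gives $S>0$, and $Q(0,0)>0$ gives $A(0)>0$. The remaining components of (A3) are

$$\tau=A_x,\qquad \phi^x_b=\partial_bA,\qquad \phi^a_b=m^x\delta^a_b,\qquad \partial_xS=0,$$

$$-\tfrac12\partial_cS^{ab}=\delta^a_cm^b+\delta^b_cm^a .$$

The $(a,b)$ components of (A4) give $m^x=\tau/2$, and hence $\phi^x_x=\frac32A_x$. Its other components give

$$G^x=2AA_x,\qquad G^a=\tfrac12(SA_y)^a+2Am^a .$$

Since $m^a$ is linear in $y$, we have $m^a=\gamma y_a/2$ for a constant $\gamma$. This is immediate for $n=1$ and follows from (A5) for $n\ge2$. Thus $S=S(0)-\gamma yy^T$, and a linear change of $y$ makes $S(0)=I$.

These values of $F$ and $G$ are exactly those of (8) and (11). Finally, $A_x$ and $A_y$ are linear because $F$ is, and $A$ is even in $y$. A rotation of $y$ brings $A$ to the form (25). ∎
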